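\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
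\newcommand{\FPdim}{\operatorname{FPdim}}

\title[Pre-Nichols algebras of dimension prime to $p$]{Failure of generation and of lifting in dimension prime to the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in characteristics $p=3$ and $p=5$, a finite pre-Nichols algebra in a modular fusion category which is not a Nichols algebra, although its dimension and that of the category are prime to $p$. It is the reduction of a complex Nichols algebra obtained by semisimplification from a small quantum group of type $G_2$ or $E_8$. A new relation, with self-braiding $-1$, appears modulo $p$ in degree $p+1$.

In each of these characteristics we deduce two finite tensor categories with the Chevalley property and with Frobenius--Perron dimension prime to $p$. The first is not tensor-generated by objects of length at most two. The second does not lift to characteristic zero.
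\end{abstract}

\maketitle

\section{Introduction}

The Andruskiewitsch--Schneider conjecture \cite[Conjecture~5.7]{AS} predicts that a finite-dimensional pointed Hopf algebra in characteristic zero is generated by the first term of its coradical filtration. Equivalently, every finite-dimensional pre-Nichols algebra over a finite group is a Nichols algebra. This is a theorem of Angiono for abelian groups \cite{Angiono}. The conjecture was proved in odd dimension by Andruskiewitsch, Heckenberger and Vendramin \cite{AHV}, and Xiong has recently proposed a general proof \cite{XiongAS}. The formulation with pre-Nichols algebras makes sense in any braided fusion category. Meir studied it in that generality \cite{Meir}, and Li verified it for several families of categories related to $SU(2)$ \cite{Li}.

In characteristic $p>0$ the statement fails, because the $p$th power of a primitive element with trivial self-braiding is again primitive. The resulting examples have dimension divisible by $p$. Xiong \cite{Xiong} asked whether this divisibility is the only obstruction: is a finite pre-Nichols algebra of dimension prime to $p$ a Nichols algebra? He proved that it is for modules of bounded dimension over abelian groups, and for groups of odd order, in each case outside a finite set of characteristics.

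His results leave two possible sources of counterexamples. A finite complex Nichols algebra might acquire a new relation modulo a prime that does not divide its dimension. Also, a relation might centralize the generators and have self-braiding $-1$. The trace identity of \cite[Lemma~2.2]{Xiong} does not exclude such a relation, and \cite[Theorem~5.4]{Xiong} avoids it by a hypothesis on central elements.

We show that in braided fusion categories both things happen. In that generality the answer to the question is negative.

\begin{theorem}\label{thm:main}
Let $\kk$ be an algebraically closed field of characteristic $p\in\{3,5\}$. There are a modular fusion category $\cC$ over $\kk$, a simple object $V\in\cC$, and a finite pre-Nichols algebra $R$ of $V$ with the following properties.
\begin{enumerate}
\item The algebraic integers $\FPdim\cC$ and $\FPdim R$ divide a power of $p+1$. The categorical dimensions of $\cC$ and $R$ are nonzero in $\kk$.
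\item The map $R\twoheadrightarrow\B(V)$ is not injective. In degree $p+1$ its kernel contains an invertible object $F$ with
\[
c_{F,F}=-\id,\qquad c_{V,F}\,c_{F,V}=\id.
\]
\item The triple $(\cC,V,R)$ is the reduction of a triple $(\cC_\C,V_\C,\B(V_\C))$ defined over $\C$.
\end{enumerate}
\end{theorem}

The category is $\cC=\cJ\boxtimes{}_{\kk G}^{\kk G}\YD$ with $G$ cyclic. Here $\cJ$ is an Ising category if $p=3$, and a Temperley--Lieb category with the fusion rules of $SU(2)$ at level four if $p=5$. For $p=3$ both Frobenius--Perron dimensions divide a power of $2$, and the new relation is detected by a $2\times2$ determinant; see Appendix~\ref{app:ising}.

Recall that a finite tensor category has the Chevalley property if tensor products of simple objects are semisimple. The categorical form of the generation problem asks for tensor generation by objects of length at most two \cite[Section~5.11]{EGNO}; see \cite[Corollary~6.6]{Xiong} for a positive result in characteristic $p$. A related question concerns lifting. Semisimple cosemisimple Hopf algebras \cite{EG} and fusion categories of nonzero dimension \cite[Section~9]{ENO} lift to characteristic zero. One may ask whether the same holds for finite tensor categories of dimension prime to $p$. Both questions have negative answers.

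\begin{theorem}\label{thm:categories}
The data in Theorem~\ref{thm:main} can be chosen so that the following hold. The categories $\cD_R$ and $\cD_\B$ of modules in $\cC$ over $R$ and over $\B(V)$ are finite tensor categories with the Chevalley property. Their Frobenius--Perron dimensions divide a power of $p+1$, and their simple objects have no self-extensions. Moreover:
\begin{enumerate}
\item $\cD_R$ lifts to characteristic zero, but is not tensor-generated by objects of length at most two;
\item $\cD_\B$ is tensor-generated by objects of length at most two, but does not lift to characteristic zero, even if ramification is allowed.
\end{enumerate}
\end{theorem}

These theorems do not settle Xiong's question for pointed Hopf algebras. Our object $V$ has Frobenius--Perron dimension $\sqrt2$ or $\sqrt3$, so $\cC$ has no fiber functor. They do show that a positive answer for groups must use more than semisimplicity, the ribbon structure, liftability of the base category, and invertibility of dimensions.

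The proof has two independent parts. Put $\ell=p+1$. We rescale the Temperley--Lieb braiding at an $\ell$th root of unity so that it has eigenvalue $1$ on the symmetric square. The quantum symmetrizer then acts on the $p$th symmetric power by $p!$. This would be the usual Frobenius relation, but the $p$th symmetric power is negligible and vanishes in $\cJ$. A calculation in the Burau representation shows that a consequence of this relation survives in degree $p+1$. This is the object $F$.

The second part shows that $\B(V_\C)$ is finite and has dimension prime to $p$. For this we compare $V_\C$ with the first graded piece of a parabolic nilradical, in type $G_2$ for $p=3$ and in type $E_8$ for $p=5$. In each case the parabolic subalgebra is defined by a simple root whose coefficient in the highest root is $p$. The comparison makes the Hilbert series of $\B(V_\C)$ a divisor of an explicit product over roots.

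The tools in this comparison are known. Semisimplification is due to Barrett and Westbury \cite{BW}; see also \cite{EO}. It has been applied to quantum groups and Nichols algebras before; see \cite{AAHLRV} and the work cited in its introduction. Our use of Markov traces is a case of level--rank duality for Hecke algebras \cite{GW}. The use of integral forms to compare characteristics follows \cite[Section~3]{Xiong}.

Section~\ref{sec:graded} proves a divisibility statement for Hilbert series. Section~\ref{sec:integral} defines $\cC$, $V$ and $R$. The new relation is found in Section~\ref{sec:relation}. Section~\ref{sec:finite} proves finiteness and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:categories} proves Theorem~\ref{thm:categories}.

\section{Graded Hopf algebras and semisimplification}\label{sec:graded}

Let $V$ be an object of a braided tensor category. The tensor algebra $T(V)$ is a graded Hopf algebra with $V$ primitive. Write $c_j$ for the braiding of the $j$th and $(j+1)$st factors of $V^{\otimes n}$, and $c_w$ for the positive braid lift of $w\in S_n$. The quantum symmetrizer $\Sy_n=\sum_{w\in S_n}c_w$ is the component of the iterated coproduct of $T(V)$ in multidegree $(1,\ldots,1)$. It factors as
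\begin{equation}\label{eq:factor}
\Sy_n=T_2T_3\cdots T_n,\qquad
T_m=1+c_{m-1}+c_{m-1}c_{m-2}+\cdots+c_{m-1}\cdots c_1 .
\end{equation}
The Nichols algebra is $\B(V)=T(V)/\bigoplus_n\ker\Sy_n$. A pre-Nichols algebra of $V$ is a quotient of $T(V)$ by a graded Hopf ideal contained in degrees at least two. It maps onto $\B(V)$. We refer to \cite{HS} for these facts.

A graded object $B$ is called finite if only finitely many components $B(n)$ are nonzero. In a spherical category we put
\[
\Hilb_B(t)=\sum_n\dim B(n)\,t^n ,
\]
where $\dim$ is the categorical dimension.

The next lemma is the argument of Milnor and Moore \cite[Theorem~4.4]{MM}.

\begin{lemma}\label{lem:free}
Let $B$ and $P$ be finite connected graded Hopf algebras in a semisimple braided tensor category. If $P$ is a graded Hopf subalgebra or a graded Hopf quotient of $B$, then $B\simeq P\otimes M$ as graded objects, for some graded object $M$.
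\end{lemma}
\begin{proof}
By duality it suffices to treat an inclusion $\iota:P\to B$. Let $\pi:B\to M=B/P_+B$ be the projection, and choose a graded section $s$. The map $\varphi=m(\iota\otimes s):P\otimes M\to B$ is surjective, by induction on the degree.

Since $\pi$ kills $P_+B$, the map $(\id\otimes\pi)\Delta:B\to B\otimes M$ is left $P$-linear, where $P$ acts on the first factor of the target. Hence $(\id\otimes\pi)\Delta\varphi$ sends $P\otimes M(n)$ into $\bigoplus_{j\le n}B\otimes M(j)$, and its component with $j=n$ is $\iota\otimes\id$. It is therefore injective, and so is $\varphi$.
\end{proof}

Let $\cA$ be a spherical braided tensor category over $\C$. A morphism $f$ is negligible if $fg$ has trace zero for every morphism $g$ in the opposite direction. The quotient $\overline\cA$ by the negligible morphisms is a semisimple braided tensor category. The quotient functor $W\mapsto\overline W$ is additive, braided monoidal, and preserves traces \cite{BW,EO}.

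\begin{proposition}\label{prop:divisibility}
If $W\in\cA$ and $\B(W)$ is finite, then $\B(\overline W)$ is finite and
\[
\Hilb_{\B(\overline W)}(t)\ \big|\ \Hilb_{\B(W)}(t)\qquad\text{in }\C[t].
\]
\end{proposition}
\begin{proof}
The image $B$ of $\B(W)$ in $\overline\cA$ is a finite connected graded Hopf algebra with the same Hilbert series, and $B(1)=\overline W$. The image $P$ of the Hopf algebra map $T(\overline W)\to B$ is a Hopf subalgebra of $B$ and a pre-Nichols algebra of $\overline W$. Apply Lemma~\ref{lem:free} to $P\hookrightarrow B$ and to $P\twoheadrightarrow\B(\overline W)$.
\end{proof}

\section{Temperley--Lieb categories and integral forms}\label{sec:integral}

From now on $p\in\{3,5\}$ and $\ell=p+1$. Put
\[
v=e^{\pi i/\ell},\qquad q=v^2,\qquad
[j]=\frac{v^j-v^{-j}}{v-v^{-1}},\qquad
\delta=[2],\qquad A=e^{2\pi i(\ell-1)/4\ell}.
\]
Then $A$ has order $4\ell$, and $A^{-2}=-v$, so that $\delta=-A^2-A^{-2}$. Also $[\ell-j]=[j]$.

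Let $G=\langle g\rangle$ be cyclic of order $N=4\ell\cdot2^s$. The value of $s\ge0$ matters only in Section~\ref{sec:categories}. Let $\cO\subset\C$ be the localization of $\Z[e^{2\pi i/N}]$ at a prime above $p$. It is a discrete valuation ring, and we fix a map $\cO\to\kk$. For $1\le j<\ell$ the element $1-q^j$ divides $\ell$, so $[j]$ is a unit of $\cO$.

Consider the Temperley--Lieb category over $\cO$ with loop value $\delta$, completed under direct sums and summands; see \cite[Chapter~XII]{Turaev}. Let $X$ be its generating object and $U\in\End(X\otimes X)$ the composite of cap and cup. The braiding is
\[
c_{X,X}=A+A^{-1}U.
\]
The Jones--Wenzl projectors on $j\le\ell-1$ strands are defined over $\cO$. Their images $L_j$ satisfy
\[
\dim L_j=[j+1],\qquad
L_j\otimes X\simeq L_{j-1}\oplus L_{j+1}\quad(1\le j\le\ell-2).
\]
Moreover $\End(L_j)=\cO$, and $\Hom(L_i,L_j)=0$ for $i\ne j$.

Let $\cJ_\cO$ be the quotient by the tensor ideal generated by $L_{\ell-1}$. This ideal consists of negligible morphisms, so it meets $\End(L_j)$ trivially for $j\le\ell-2$. Thus every object of $\cJ_\cO$ is a direct sum of copies of $L_0,\ldots,L_{\ell-2}$. A morphism is a family of maps between free multiplicity modules.

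The base changes $\cJ_\C$ and $\cJ_\kk$ are the quotients of the corresponding Temperley--Lieb categories by all negligible morphisms. The category $\cJ_\C$ is modular \cite[Chapter~XII]{Turaev}. Its dimensions $[j+1]$ are positive, so they are the Frobenius--Perron dimensions. Its global dimension is $4$ for $\ell=4$ and $12$ for $\ell=6$. The square of its $S$-matrix is this number times the identity, so $\cJ_\kk$ is modular as well.

For $K\in\{\cO,\C,\kk\}$ set
\[
\cC_K=\cJ_K\boxtimes{}_{KG}^{KG}\YD,\qquad V_K=X\boxtimes I .
\]
Here the Yetter--Drinfeld modules are free of finite rank over $K$, and $I$ is the module of rank one and degree $g$ on which $g$ acts by $A^{-1}$. We write $\cC=\cC_\kk$ and $V=V_\kk$. The category $\cC$ is modular, and $\FPdim\cC$ is $4N^2$ or $12N^2$, which divides a power of $\ell$. The braiding of $V_K$ is
\begin{equation}\label{eq:braiding}
c=1-vU,\qquad (c-1)(c+q)=0 .
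\end{equation}
Its eigenvalue is $1$ on $L_2$ and $-q$ on $L_0$.

\begin{proposition}\label{prop:model}
There is a graded Hopf quotient $R_\cO$ of $T(V_\cO)$, with components in $\cC_\cO$, such that $R_\cO\otimes\C=\B(V_\C)$. Its reduction $R=R_\cO\otimes\kk$ is a pre-Nichols algebra of $V$. For every $n$, the objects $R(n)$ and $\B(V_\C)(n)$ have the same multiplicities.
\end{proposition}
\begin{proof}
The symmetrizer $\Sy_n$ acts on the multiplicity modules of $V_\cO^{\otimes n}$. Its kernels there are saturated, hence direct summands. They define a direct summand $J(n)$ of $V_\cO^{\otimes n}$.

The conditions for $J=\bigoplus_nJ(n)$ to be a Hopf ideal say that certain morphisms in $\cC_\cO$ vanish. They hold over $\C$, and the Hom modules are free, so they hold over $\cO$. Take $R_\cO=T(V_\cO)/J$.
\end{proof}

Define
\[
F_K=L_{\ell-2}\boxtimes I^{\otimes\ell},\qquad F=F_\kk .
\]

\begin{lemma}\label{lem:fermion}
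The object $F$ is invertible, $c_{F,F}=-\id$, and $c_{V,F}c_{F,V}=\id$.
\end{lemma}
\begin{proof}
The fusion rules give $L_{\ell-2}\otimes L_j\simeq L_{\ell-2-j}$. So $F$ is invertible, of dimension $[\ell-1]=1$. The twist of $L_j\boxtimes I^{\otimes n}$ is $(-1)^jA^{j(j+2)-n^2}$. Since $\ell$ is even and $A^{2\ell}=-1$,
\[
\theta_F=A^{-2\ell}=-1,\qquad \theta_V=-A^2,\qquad
\theta_{F\otimes V}=-A^{2-6\ell}=A^2 .
\]
The self-braiding of an invertible object of dimension one is its twist. The monodromy on the simple object $F\otimes V$ is $\theta_{F\otimes V}/(\theta_F\theta_V)=1$.
\end{proof}

\section{A relation in degree $p+1$}\label{sec:relation}

\subsection{The Burau representation}

Let $K$ be $\C$ or $\kk$. The Burau module $M_n$ has basis $e_1,\ldots,e_n$ over $K$, with action
\[
c_je_j=(1-q)e_j+qe_{j+1},\qquad c_je_{j+1}=e_j,\qquad
c_je_a=e_a\quad(a\ne j,j+1).
\]

\begin{lemma}\label{lem:burau}
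Over $\C$, the operator $\Sy_n$ is invertible on $M_n$.
\end{lemma}
\begin{proof}
The element $c_{n-1}\cdots c_j$ fixes $e_a$ for $a<j$ and sends $e_a$ to $e_{a-1}$ for $a>j$. Computing its value on $e_j$ and summing over $j$ gives
\[
T_ne_a=(n-a)e_a+(a-1)e_{a-1}
+(1-q)\sum_{b=a}^{n-1}q^{b-a}e_b+q^{n-a}e_n .
\]
Identify $M_n$ with the binary forms of degree $n-1$ by $e_a\mapsto x^{a-1}y^{n-a}$. In the target, identify the span of $e_1,\ldots,e_{n-1}$ with the forms of degree $n-2$ by $e_b\mapsto x^{b-1}y^{n-1-b}$. Then the coefficient of $e_n$ in $T_nf$ is $f(1,q)$, and the remaining part of $T_nf$ is
\begin{equation}\label{eq:operator}
(\partial_x+\partial_y)f+(1-q)\,\frac{f(x,y)-f(x,qx)}{y-qx}.
\end{equation}

Suppose $f\ne0$ and $T_nf=0$. Since $f(1,q)=0$, we can write $f=(y-qx)^rf_0$ with $r\ge1$ and $y-qx\nmid f_0$. Modulo $(y-qx)^r$, the form \eqref{eq:operator} equals
\[
(r+1)(1-q)(y-qx)^{r-1}f_0 ,
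\]
which is nonzero. This contradiction shows that $T_n$ is invertible on $M_n$.

For $m\le n$, the restriction of $M_n$ to $c_1,\ldots,c_{m-1}$ is the direct sum of $M_m$ and trivial modules, and $T_m$ acts on the latter by $m$. Hence every factor in \eqref{eq:factor} is invertible.
\end{proof}

Let $M_\ell^0\subset M_\ell$ be the submodule of vectors with coordinate sum zero. It contains the invariant vector $z=\sum_{a=1}^\ell q^ae_a$, because $q$ has order $\ell$.

\begin{lemma}\label{lem:multiplicity}
There is an isomorphism of braid group modules
\[
\Hom_{\cC_K}(F_K,V_K^{\otimes\ell})\simeq M_\ell^0/Kz .
\]
\end{lemma}
\begin{proof}
In the Temperley--Lieb category over $K$, the space $\Hom(L_{\ell-2},X^{\otimes\ell})$ has a basis $u_1,\ldots,u_{\ell-1}$. Here $u_j$ is the inclusion of $L_{\ell-2}$ in $X^{\otimes(\ell-2)}$ followed by a cup in positions $j,j+1$. We have
\[
U_ju_j=\delta u_j,\qquad U_ju_{j\pm1}=u_j,\qquad U_ju_a=0\quad(|a-j|>1).
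\]
The vectors $b_j=e_j-e_{j+1}$ form a basis of $M_\ell^0$, and
\[
(1-c_j)b_j=(1+q)b_j,\qquad(1-c_j)b_{j+1}=-b_j,\qquad(1-c_j)b_{j-1}=-qb_j .
\]
The other $b_a$ are fixed by $c_j$. By \eqref{eq:braiding}, the map $u_j\mapsto(-v)^jb_j$ is an isomorphism of braid group modules.

The morphisms $X^{\otimes\ell}\to L_{\ell-2}$ are spanned by single caps, and $\dim L_{\ell-2}\ne0$. So a morphism $u:L_{\ell-2}\to X^{\otimes\ell}$ is negligible exactly when $U_ju=0$ for all $j$, that is, when $u$ is fixed by all $c_j$. A vector $\sum_a\lambda_ae_a$ is fixed by $c_j$ exactly when $\lambda_{j+1}=q\lambda_j$. Thus the negligible morphisms correspond to $Kz$.
\end{proof}

\subsection{The drop in rank}

\begin{proposition}\label{prop:rank}
The operator $\Sy_\ell$ is invertible on $\Hom(F_\C,V_\C^{\otimes\ell})$ and is not invertible on $\Hom(F,V^{\otimes\ell})$. Consequently the kernel of $R(\ell)\to\B(V)(\ell)$ contains $F$.
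\end{proposition}
\begin{proof}
Over $\C$, the space is a subquotient of $M_\ell$ by Lemma~\ref{lem:multiplicity}, and Lemma~\ref{lem:burau} applies.

Now work over $\kk$. The vector $e_\ell$ is fixed by $c_1,\ldots,c_{\ell-2}$, and $e_1$ is fixed by $c_2,\ldots,c_{\ell-1}$. The symmetrizer of either parabolic subgroup $S_{\ell-1}\subset S_\ell$ is a right factor of $\Sy_\ell$. It acts on the corresponding vector by $(\ell-1)!=p!=0$. Therefore
\[
\Sy_\ell(e_1-e_\ell)=0 .
\]
The vector $e_1-e_\ell$ lies in $M_\ell^0$. It is not a multiple of $z$, since its second coordinate vanishes. So it gives a nonzero element of the kernel of $\Sy_\ell$ on $M_\ell^0/\kk z$.

By Proposition~\ref{prop:model}, the multiplicity of $F$ in $R(\ell)$ is $\dim(M_\ell^0/\kk z)=\ell-2$. Its multiplicity in $\B(V)(\ell)$ is smaller.
\end{proof}

\section{Finiteness and exceptional root systems}\label{sec:finite}

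In this section the base field is $\C$.

\subsection{Two parabolic nilradicals}

We use the following data. The Dynkin diagram of $\mathfrak s$ is obtained from that of $\mathfrak g$ by deleting the simple root $\alpha_*$, and $E_8$ has the Bourbaki numbering.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$p$&$\ell$&$\mathfrak g$&$\alpha_*$&$\mathfrak s$&$W$&$q_*$\\
\midrule
$3$&$4$&$G_2$&short&$\mathfrak{sl}_2$&$\C^2$&$q^{-1}=-q$\\
$5$&$6$&$E_8$&$\alpha_5$&$\mathfrak{sl}_5\times\mathfrak{sl}_4$&$\Lambda^2\C^5\boxtimes\C^4$&$q$\\
\bottomrule
\end{tabular}
\end{center}
For a positive root $\beta$ of $\mathfrak g$, let $k(\beta)$ be the coefficient of $\alpha_*$. In both cases $0\le k(\beta)\le p$. The roots with $k(\beta)=1$ are the weights of the minuscule $\mathfrak s$-module $W$, for a suitable labelling of the diagram of $\mathfrak s$.

Let $\cA$ be the category of finite-dimensional $\Z$-graded weight modules over Lusztig's quantum group $U_v(\mathfrak s)$, with its standard spherical structure \cite[Sections~1.3 and~3.3]{BK}. Regard $W$ as an object of degree one. The standard braiding acts on the tensor square of an extremal vector of weight $\lambda$ by $v^{(\lambda,\lambda)}$. We multiply the braiding of objects of degrees $m$ and $n$ by $\mu^{mn}$, choosing $\mu\in\C^\times$ so that this scalar becomes $q_*$ for $W$.

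Let $2\rho^\vee$ be the sum of the positive coroots of $\mathfrak s$, and put $y_\beta=v^{\langle\beta,2\rho^\vee\rangle}$.

\begin{proposition}\label{prop:nilradical}
The Nichols algebra $\B(W)$ in $\cA$ is finite, and
\begin{equation}\label{eq:product}
\Hilb_{\B(W)}(t)=\prod_{k(\beta)>0}\ \sum_{r=0}^{\ell-1}\bigl(y_\beta t^{k(\beta)}\bigr)^r .
\end{equation}
Every zero $\zeta$ of this polynomial satisfies $\zeta^{\ell k}=(-1)^k$ for some $1\le k\le p$.
\end{proposition}
\begin{proof}
Define a diagonal braiding on generators $x_i$ indexed by the simple roots of $\mathfrak g$. Put $q_{**}=q_*$ and $q_{ii}=q$ for $i\ne*$. For $i\ne j$, put $q_{ij}=v^{-1}$ if the vertices are adjacent and $q_{ij}=1$ otherwise. This braiding is of Cartan type $\mathfrak g$; for $G_2$ note that $q_*^{-3}=q^{-1}$. The self-braiding of every root has order $\ell$. Hence its Nichols algebra $\mathfrak u$ has multigraded Hilbert series
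\[
\prod_{\beta>0}\bigl(1+e^\beta+\cdots+e^{(\ell-1)\beta}\bigr);
\]
see \cite{Heck} and \cite[Section~4]{AA}.

Let $\mathfrak u_0$ be the subalgebra generated by the $x_i$ with $i\ne*$. By \cite[Section~13.2]{HS}, the algebra of coinvariants of $\mathfrak u\to\mathfrak u_0$ is the Nichols algebra of the simple Yetter--Drinfeld module $(\operatorname{ad}\mathfrak u_0)(x_*)$ over the bosonization of $\mathfrak u_0$. This is the simple module with lowest weight $\alpha_*$ for the small quantum group of $\mathfrak s$. The weight is minuscule, so the module is $W$. Its braiding is a scalar multiple of the $R$-matrix braiding, as in Rosso's construction \cite{Rosso}, and acts on $x_*\otimes x_*$ by $q_*$. It is therefore the braiding of $W$ in $\cA$.

Thus $\B(W)$ is finite, and its character is the part of the above product with $k(\beta)>0$. The categorical dimension is obtained by evaluating $e^\beta$ at $y_\beta$. This gives \eqref{eq:product}.

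We have $\langle\alpha_i,2\rho^\vee\rangle=2$ for $i\ne*$. The number $\langle\alpha_*,2\rho^\vee\rangle$ is $-1$ for $G_2$ and $-6-3$ for $E_8$, so it is odd in both cases. Since $v^\ell=-1$, it follows that $y_\beta^\ell=(-1)^{k(\beta)}$. A zero of \eqref{eq:product} satisfies $(y_\beta\zeta^{k(\beta)})^\ell=1$ for some $\beta$, which proves the last assertion.
\end{proof}

\subsection{Comparison of Markov traces}

\begin{lemma}\label{lem:markov}
For every $n$, $\dim\B(V_\C)(n)=\dim\B(\overline W)(n)$.
\end{lemma}
\begin{proof}
Let $Z=\C^{\ell-2}$ be the standard module of $U_v(\mathfrak{sl}_{\ell-2})$. Then $Z\otimes Z=S^2Z\oplus\Lambda^2Z$, and the eigenvalue of the braiding on $\Lambda^2Z$ is $-q^{-1}$ times its eigenvalue on $S^2Z$. Moreover
\[
\dim Z=[\ell-2]=\delta,\qquad
\dim\Lambda^2Z=\frac{[\ell-2][\ell-3]}{[2]}=[3],\qquad
\dim S^2Z=\delta^2-[3]=1 .
\]

We claim that the braiding of $\overline W$ has eigenvalue $-q$ on the summand corresponding to $S^2Z$, and hence eigenvalue $1$ on the other summand. For $\ell=4$ we have $W=Z$ and $q_*=-q$. For $\ell=6$ we have $W=Y\boxtimes Z$, where $Y=\Lambda^2\C^5$ has highest weight $\omega_2$. The semisimplified category of tilting modules for $U_v(\mathfrak{sl}_5)$ has level $\ell-5=1$. So $\overline Y$ is invertible of dimension one \cite[Section~3.3]{BK}. Its standard self-braiding is therefore its twist
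\[
v^{(\omega_2,\omega_2+2\rho)}=v^6\,v^{(\omega_2,\omega_2)}=-v^{(\omega_2,\omega_2)} .
\]
This is minus the scalar on extremal vectors. The eigenvalue in question is thus $-q_*=-q$, as claimed.

Let $\mathcal H_n$ be the Hecke algebra with quadratic relation $(c_j-1)(c_j+q)=0$. By \eqref{eq:braiding} and the claim, it maps to $\End(V_\C^{\otimes n})$ and to $\End(\overline W^{\otimes n})$. The first map is surjective because the $U_j$ generate the Temperley--Lieb algebra. The second is surjective by quantum Schur--Weyl duality for $Z$, which holds at roots of unity \cite{DPS}, together with the invertibility of $\overline Y$ when $\ell=6$.

Both objects are simple of dimension $\delta$. Their normalized categorical traces therefore define Markov traces on the tower $(\mathcal H_n)$. In both cases the eigenvalues $1$ and $-q$ occur on summands of dimensions $[3]$ and $1$. So the two traces agree on $c_1$. By Ocneanu's uniqueness theorem \cite[Theorem~5.1]{Jones}, they agree on every $\mathcal H_n$.

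In a semisimple spherical category, the trace form on an endomorphism algebra is nondegenerate. Hence both endomorphism algebras are the quotient of $\mathcal H_n$ by the radical of the same trace form. The dimension of the image of $\Sy_n$ is the trace of an idempotent generating the same right ideal as $\Sy_n$ in this quotient. It is therefore the same for both objects.
\end{proof}

\begin{theorem}\label{thm:finite}
The Nichols algebra $\B(V_\C)$ is finite, and $\dim\B(V_\C)$ divides a power of $\ell$ in the ring of algebraic integers.
\end{theorem}
\begin{proof}
Put $H(t)=\Hilb_{\B(V_\C)}(t)$. By Propositions~\ref{prop:divisibility} and~\ref{prop:nilradical} and Lemma~\ref{lem:markov}, $H$ is a polynomial dividing \eqref{eq:product}. Nonzero objects of $\cC_\C$ have positive dimension. So $\B(V_\C)$ is finite and $H(1)>0$. Since $H(0)=1$,
\[
\dim\B(V_\C)=\prod_\zeta(1-\zeta^{-1}),
\]
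where $\zeta$ runs over the zeros of $H$ with multiplicity. These are roots of unity different from $1$.

The factor $1-\zeta^{-1}$ is a unit unless the order of $\zeta$ is a power of a prime $r$, and in that case it divides $r$. It remains to show that then $r\mid\ell$. Choose $k$ as in Proposition~\ref{prop:nilradical}. If $k$ is odd, then $\zeta^{\ell k}=-1$, so $r=2$. If $k$ is even, then $k\in\{2,4\}$ and $\zeta^{\ell k}=1$. As $\ell$ is even, $r\mid\ell$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cC$, $V$ and $R$ as in Section~\ref{sec:integral}. Property (3) is Proposition~\ref{prop:model}. By that proposition and Theorem~\ref{thm:finite}, $R$ is finite and $\FPdim R=\dim\B(V_\C)$ divides a power of $\ell=p+1$. The same holds for $\FPdim\cC$. The categorical dimensions over $\kk$ are the reductions of these two units of $\cO$. This proves (1). Property (2) follows from Proposition~\ref{prop:rank} and Lemma~\ref{lem:fermion}.
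\end{proof}

\section{Generation and lifting of tensor categories}\label{sec:categories}

Put $B=\B(V)$, and let $h\ge\ell$ be the top degree of $R$. It depends only on the braiding \eqref{eq:braiding}, and not on $G$. We now choose $G$ with $N>2h$.

\subsection{Objects of length two}

Let $P$ be $R$ or $B$. The left $P$-modules in $\cC$ form a finite tensor category. Since $P_+$ is nilpotent, the simple modules are the simple objects $Y\in\cC$ with trivial action, and their projective covers are the modules $P\otimes Y$. This gives the Chevalley property. It also shows that the category has Frobenius--Perron dimension
\[
\FPdim\cC\cdot\FPdim P .
\]
By Lemma~\ref{lem:free}, $\FPdim B$ divides $\FPdim R$. So in both cases this number divides a power of $\ell$.

For $Y,Y'\in\cC$, the bar resolution gives
\begin{equation}\label{eq:ext}
\Ext^1(Y,Y')=\Hom_\cC(V\otimes Y,Y'),
\end{equation}
and makes $\Ext^2(Y,Y')$ a subquotient of $\Hom_\cC(P_+^{\otimes2}\otimes Y,Y')$. Say that an object of $\cC$ has degree $d\in\Z/N$ if its $G$-degree is $g^d$. For homogeneous $Y,Y'$ we obtain
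\begin{equation}\label{eq:degrees}
\begin{aligned}
\Ext^1(Y,Y')&=0&&\text{unless }\deg Y'-\deg Y=1,\\
\Ext^2(Y,Y')&=0&&\text{if }\deg Y'-\deg Y\in\{0,1\}.
\end{aligned}
\end{equation}
In particular, simple objects have no self-extensions.

\begin{proposition}\label{prop:generation}
The category $\cD_\B$ is tensor-generated by objects of length at most two, and $\cD_R$ is not.
\end{proposition}
\begin{proof}
The $B$-module $E=B/B_+^2$ is an extension of $\one$ by $V$, so it has length two. The iterated coproduct gives a module map $B\to E^{\otimes h}$. It is injective, because in degree $n$ one of its components is the embedding $B(n)\to V^{\otimes n}$ induced by $\Sy_n$. Every $B$-module is a quotient of $B\otimes Y$ for some $Y\in\cC$. This proves the first assertion.

An $R$-module of length at most two is killed by $R_+^2$, so it is a $B$-module. The subcategory $\cD_\B\subset\cD_R$ is closed under tensor products, direct sums and subquotients. It does not contain the regular module $R$, since $R\to B$ is not injective.
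\end{proof}

\subsection{Lifts to characteristic zero}

Let $\cO'$ be a complete discrete valuation ring of characteristic zero, with uniformizer $\varpi$ and residue field $\kk$. By a lift of a finite tensor category $\cD$ over $\cO'$ we mean the following data: an $\cO'$-algebra, free of finite rank, whose reduction has module category $\cD$; and an $\cO'$-bilinear biexact monoidal structure on the category $\widetilde\cD$ of its lattices, for which the reduction functor $\widetilde\cD\to\cD$ is monoidal.

By Hensel's lemma, the map $\cO\to\kk$ lifts to an embedding $\cO\subset\cO'$. The modules over $R_\cO\otimes\cO'$ in $\cC_\cO\otimes\cO'$ form a lift of $\cD_R$. Thus Theorem~\ref{thm:categories} follows from Proposition~\ref{prop:generation} and the next result.

\begin{theorem}\label{thm:nolift}
The category $\cD_\B$ has no lift over any $\cO'$.
\end{theorem}
\begin{proof}
Suppose $\widetilde\cD$ is a lift. For lattices $M,M'$ there are exact sequences
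\begin{equation}\label{eq:uct}
0\to\Ext^i(M,M')\otimes\kk\to\Ext^i(M_\kk,M'_\kk)\to\Ext^{i+1}(M,M')[\varpi]\to0 .
\end{equation}
In particular, all morphisms $M_\kk\to M'_\kk$ lift if $\Ext^1(M_\kk,M'_\kk)=0$.

\emph{The semisimple part.} For $d\in\Z/N$, let $\widetilde\cC_d$ consist of the lattices whose reduction is an object of $\cC$ of degree $d$. By \eqref{eq:degrees}, the groups $\Ext^1$ and $\Ext^2$ vanish between such reductions. Hence every object of $\cC$ of degree $d$ lifts, uniquely up to isomorphism, and all morphisms lift. There are no nonzero morphisms between different degrees.

So $\widetilde\cC=\bigoplus_d\widetilde\cC_d$ is a monoidal subcategory which lifts the fusion category $\cC$. Since $\dim\cC\ne0$, the Davydov--Yetter cohomology of $\cC$ vanishes in positive degrees, and such a lift is unique \cite[Theorem~2.27 and Section~9]{ENO}. We may therefore identify $\widetilde\cC$ with $\cC_\cO\otimes\cO'$, compatibly with reduction. Put $\widetilde V=V_\cO\otimes\cO'$.

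\emph{The braiding of $\widetilde V$.} Let $Y\in\widetilde\cC_d$ and $Y'\in\widetilde\cC_{d+1}$. By \eqref{eq:degrees} and \eqref{eq:uct}, the module $\Ext^1(Y,Y')$ is free and commutes with reduction. In particular, the module $E=B/B_+^2$ lifts to an extension $\widetilde E$ of $\one$ by $\widetilde V$. Pushing out $\widetilde E\otimes Y$ and $Y\otimes\widetilde E$ gives maps
\begin{equation}\label{eq:pushout}
\Hom(\widetilde V\otimes Y,Y')\longrightarrow\Ext^1(Y,Y')\longleftarrow\Hom(Y\otimes\widetilde V,Y').
\end{equation}
Both are isomorphisms modulo $\varpi$, by \eqref{eq:ext} and the module isomorphism $c_{E,Y_\kk}$. Hence both are isomorphisms.

So there is a unique isomorphism $\gamma_Y:\widetilde V\otimes Y\to Y\otimes\widetilde V$ carrying the class of $\widetilde E\otimes Y$ to that of $Y\otimes\widetilde E$. By uniqueness, $\gamma$ is natural and multiplicative in $Y$. It is thus a half-braiding on $\widetilde V$, and it reduces to $c_{V,-}$.

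We claim that $\gamma=c_{\widetilde V,-}$. If the two half-braidings agree modulo $\varpi^r$, their difference modulo $\varpi^{r+1}$ defines a self-extension of $V$ in the Drinfeld center of $\cC$. The center is semisimple. So modulo $\varpi^{r+1}$ the half-braidings are conjugate by an automorphism of $\widetilde V$. Such an automorphism is a scalar, and they agree modulo $\varpi^{r+1}$. The claim follows by induction.

\emph{Filtered lattices.} Consider a lattice $M$ with a finite filtration $M=M^0\supset M^1\supset\cdots$ such that $\gr^nM\in\widetilde\cC_n$. By \eqref{eq:pushout}, the extensions $M^n/M^{n+2}$ define a map
\[
a_M:\widetilde V\otimes\gr M\to\gr M
\]
of degree one. This makes $\gr M$ a $T(\widetilde V)$-module, naturally for maps preserving filtrations.

Give $M\otimes M'$ the product filtration. The class of its two-step subquotient, restricted to $\gr^iM\otimes\gr^jM'$, is the sum of the classes of $(M^i/M^{i+2})\otimes\gr^jM'$ and $\gr^iM\otimes(M'^{\,j}/M'^{\,j+2})$. Therefore
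\[
a_{M\otimes M'}=a_M\otimes\id+(\id\otimes a_{M'})(\gamma_{\gr M}\otimes\id).
\]
Since $\gamma$ is the braiding, $\gr(M\otimes M')$ is the tensor product of the $T(\widetilde V)$-modules $\gr M$ and $\gr M'$. For $M=\widetilde E^{\otimes\ell}$, the action map
\[
\widetilde V^{\otimes\ell}=\widetilde V^{\otimes\ell}\otimes\gr^0M\longrightarrow\gr^\ell M=\widetilde V^{\otimes\ell}
\]
is consequently $\Sy_\ell$.

\emph{The projective cover of $\one$.} Let $\widetilde B$ be the projective lattice lifting $B$. It has a filtration as above, with $\gr^n\widetilde B$ lifting $B(n)$. Indeed, suppose $\widetilde B^n$ lifts $B_{\ge n}$. By \eqref{eq:degrees} and $N>2h$, we have $\Ext^1(B_{\ge n},B(n))=0$. So the projection $B_{\ge n}\to B(n)$ lifts, and we let $\widetilde B^{n+1}$ be the kernel of the lifted map.

By projectivity, $\widetilde B\to\one$ lifts to a map $\widetilde B\to\widetilde E^{\otimes\ell}$. This map preserves the filtrations, because there are no nonzero morphisms between different degrees. By naturality, $\Sy_\ell$ factors as
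\[
\widetilde V^{\otimes\ell}\longrightarrow\gr^\ell\widetilde B\longrightarrow\widetilde V^{\otimes\ell}.
\]
The multiplicity of $F_\cO\otimes\cO'$ in the middle term equals that of $F$ in $B(\ell)$, which is less than $\ell-2$. But $\cO'$ has characteristic zero, so $\Sy_\ell$ has rank $\ell-2$ on this multiplicity module by Proposition~\ref{prop:rank}. This is a contradiction.
\end{proof}

\appendix
\section{The Ising example in degree four}\label{app:ising}

For $p=3$, Proposition~\ref{prop:rank} can be checked directly. Here $q=i$, $\delta=\sqrt2$, and $X^{\otimes4}\simeq L_0^{\oplus2}\oplus L_2^{\oplus2}$. In suitable bases, on both multiplicity spaces,
\[
c_1=\begin{pmatrix}1&0\\0&-i\end{pmatrix},\qquad
c_2=\frac12\begin{pmatrix}1-i&1+i\\1+i&1-i\end{pmatrix}.
\]
For $L_0$ we have $c_3=c_1$, and for $L_2$ we have $c_3=\operatorname{diag}(-i,1)$. Using $T_m=1+c_{m-1}T_{m-1}$ we find
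\[
T_2=\begin{pmatrix}2&0\\0&1-i\end{pmatrix},\qquad
T_3=\begin{pmatrix}2-i&1\\1+i&1-i\end{pmatrix},
\]
\[
T_4\big|_{L_0}=\begin{pmatrix}3-i&1\\1-i&-i\end{pmatrix},\qquad
T_4\big|_{L_2}=\begin{pmatrix}-2i&-i\\1+i&2-i\end{pmatrix}.
\]
The four determinants are
\[
2(1-i),\qquad -4i,\qquad -2(1+i),\qquad -3(1+i).
\]
Thus $\B(V_\C)$, and hence $R$, has no relations in degrees at most four. In characteristic three, $\B(V)$ has no relations in degrees two and three, and its relations in degree four form exactly one copy of $F$. So $F$ is the first nonzero component of the kernel of $R\to\B(V)$. In particular it is primitive in $R$.

\begin{thebibliography}{99}

\bibitem{AA} N.~Andruskiewitsch and I.~Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. \textbf{7} (2017), 353--573.

\bibitem{AAHLRV} N.~Andruskiewitsch, I.~Angiono, I.~Heckenberger, S.~Lentner, C.~Reiher and L.~Vendramin, \emph{Higher Fomin--Kirillov algebras are infinite-dimensional}, arXiv:2610.10144.

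\bibitem{AHV} N.~Andruskiewitsch, I.~Heckenberger and L.~Vendramin, \emph{Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups}, preprint, 2024.

\bibitem{AS} N.~Andruskiewitsch and H.-J.~Schneider, \emph{Pointed Hopf algebras}, in New directions in Hopf algebras, MSRI Publ. \textbf{43}, Cambridge Univ. Press, 2002, 1--68.

\bibitem{Angiono} I.~Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. \textbf{683} (2013), 189--251.

\bibitem{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Univ. Lecture Ser. \textbf{21}, Amer. Math. Soc., 2001.

\bibitem{BW} J.~W.~Barrett and B.~W.~Westbury, \emph{Spherical categories}, Adv. Math. \textbf{143} (1999), 357--375.

\bibitem{DPS} J.~Du, B.~Parshall and L.~Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. \textbf{195} (1998), 321--352.

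\bibitem{EG} P.~Etingof and S.~Gelaki, \emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic}, Internat. Math. Res. Notices (1998), no.~16, 851--864.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem{EO} P.~Etingof and V.~Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem{GW} F.~M.~Goodman and H.~Wenzl, \emph{Littlewood--Richardson coefficients for Hecke algebras at roots of unity}, Adv. Math. \textbf{82} (1990), 244--265.

\bibitem{Heck} I.~Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. \textbf{164} (2006), 175--188.

\bibitem{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc., 2020.

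\bibitem{Jones} V.~F.~R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem{Li} B.~Li, \emph{Reflections of Nichols algebras in braided monoidal categories}, arXiv:2611.08900.

\bibitem{Meir} E.~Meir, \emph{Geometric perspective on Nichols algebras}, arXiv:1907.11490.

\bibitem{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Rosso} M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. \textbf{133} (1998), 399--416.

\bibitem{Turaev} V.~G.~Turaev, \emph{Quantum invariants of knots and $3$-manifolds}, de Gruyter Stud. Math. \textbf{18}, de Gruyter, 1994.

\bibitem{Xiong} R.~Xiong, \emph{Pre-Nichols algebras and generation of pointed Hopf algebras in positive characteristic}, arXiv:2610.25242.

\bibitem{XiongAS} R.~Xiong, \emph{On the Andruskiewitsch--Schneider conjecture}, arXiv:2612.22198.

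\end{thebibliography}

\end{document}
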